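\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}

\title{Nonlocal Reductions and Finite Symmetry Groups:\\ a Converse Theorem and a Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, for evolution systems and for semilinear systems, that a nonlocal point constraint is a consistent reduction only if it comes from a finite symmetry group. Consequently, nonlocal reductions of $(1+1)$-dimensional systems of NLS or mKdV type have two or four places. In contrast, we construct integrable $m$-place reductions of $N$-wave systems for every $m\ge3$. We also classify the nonlocal reductions expressing $r$ through $q$ for the Fordy-Kulish systems of all irreducible Hermitian symmetric spaces.
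\end{abstract}

\section{Introduction}

Ablowitz and Musslimani obtained the nonlocal nonlinear Schr\"odinger (NLS) equation from the NLS system by the constraint $r(t,x)=\pm\bar q(t,-x)$ \cite{AM1}. Constraints relating the fields at different points have since been imposed on many integrable systems. Examples are the reverse time and reverse space-time NLS equations and the nonlocal modified Korteweg-de Vries (mKdV) equation \cite{AM2}, their shifted versions \cite{AM3}, nonlocal Fordy-Kulish (FK) equations \cite{Gur,GMS}, nonlocal $N$-wave equations \cite{AM2,GGI}, Klein-Gordon systems with an exchange of $x$ and $t$ \cite{JL}, and four-place equations \cite{Lou}. G\"urses and Pekcan recently listed 13 two-place and 10 four-place shifted NLS equations \cite{GP}.

Several works explain these reductions by symmetries. G\"urses, Pekcan and Zheltukhin \cite{GPZ} showed, system by system, that the Ablowitz-Musslimani constraints are fixed point conditions of discrete scaling symmetries; see \cite{GP} and its references for the shifted case. Lou \cite{Lou} used discrete groups to construct multi-place equations. Valchev \cite{Val} let Mikhailov's reduction group \cite{Mik} act on the independent variables, and Caudrelier \cite{Cau} obtained the nonlocal NLS equation as a local reduction of a larger system. Gahramanov and Pazarci derived the known NLS reductions from a string sigma model \cite{GaP1} and from four-dimensional Chern-Simons theory \cite{GaP2}. In \cite{GaP2} they classify the involutions of their $\mathfrak{sl}(2)$ data which are affine on space-time and constant on the Lie algebra, and they remove shifts and boosts by conjugation.

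These works begin either with a symmetry or with a linear ansatz having affine arguments. They do not decide whether a reduction can be consistent without a symmetry, whether the lists stay complete when the ansatz is dropped, or which numbers of places are possible. In this work we answer these questions, allowing general analytic maps in the arguments and nonlinear, point-dependent relations between the fields.

Theorem \ref{main} is the converse of the observation of \cite{GPZ}: consistency alone forces the places to form a finite group, and this group acts by symmetries. Integrability is not assumed. Theorems \ref{places} and \ref{nwave} determine the groups that occur in $1+1$ dimensions. They give integrable equations with any number of places, such as the three-place equation (\ref{three}), which to our knowledge are new. Theorems \ref{normal} and \ref{count} classify the reductions of the FK systems, the two exceptional ones included, and show that each is a symmetry of the Lax pair.

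\section{Reductions}

Let $z=(t,x)\in\R\times\R^d$. Let the dynamical variables be divided into $m\ge2$ blocks, $u=(u^1,\dots,u^m)$ with $u^j\in\R^n$, satisfying
\begin{equation}\label{sys}
E^j[u]=0,\qquad j=1,\dots,m.
\end{equation}
A complex field counts as two real fields, so complex conjugation needs no separate treatment. We consider the constraints
\begin{equation}\label{con}
u^j(z)=\Phi_j\big(z,w(\phi_jz)\big),\qquad j=1,\dots,m.
\end{equation}
The \emph{places} $\phi_j$ are diffeomorphisms of $\R^{1+d}$, and each $\Phi_j(z,\cdot)$ is a diffeomorphism of $\R^n$ with inverse $\Phi_j^{-1}(z,\cdot)$. For $j=1$ both are the identity, so $w=u^1$. The maps $\phi_j$, $\Phi_j$ and the equations are real analytic, and the fields are smooth. We write $u_w$ for the field (\ref{con}). The \emph{reduced equation} is
\begin{equation}
R[w]:=E^1[u_w]=0 .
\end{equation}
We treat two classes.

\vspace{0.2cm}
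\noindent\textbf{(A) Evolution systems.} Here $E^j=u^j_t-F^j$, where $F^j$ is any function of $z$, $u$ and finitely many $x$-derivatives of $u$. The time component of each $\phi_j$ is assumed to depend on $t$ only.

\vspace{0.2cm}
\noindent\textbf{(B) Semilinear systems.} Here $E^j=P_j(\partial)u^j-F^j$. The $P_j(\xi)$ are $n\times n$ matrices of homogeneous polynomials of degree $k\ge1$ with $\det P_j\not\equiv0$. The $F^j$ depend on $z$ and on the derivatives of $u$ of order less than $k$. Nothing is assumed about the places.

\vspace{0.2cm}
The NLS, mKdV, derivative NLS and FK systems belong to (B), with $u_t$ among the lower order terms. So do the $N$-wave systems. The shallow water system of \cite{GPZ} belongs to (A).

A reduction is usually called consistent when the remaining equations follow from the reduced one. We allow the derivation to use the reduced equation at any finite number of points, differentiated any number of times. A function is \emph{flat} on a set if all its derivatives, including that of order zero, vanish there.

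\begin{defi}
The constraint (\ref{con}) is \emph{consistent} if for every $z$ there is a finite set $S$ with the following property: whenever $R[w]$ is flat on $S$, we have $E^j[u_w](z)=0$ for all $j$.
\end{defi}

\begin{defi}
The constraint is \emph{minimal} if the maps $\phi_j$ are distinct and no proper subset of the blocks containing $u^1$ satisfies a closed subsystem of (\ref{sys}).
\end{defi}

No nonlocal reduced equation is lost by assuming minimality. If $\phi_i=\phi_j$ with $i<j$, then (\ref{con}) contains the local relation $u^j=\Phi_j(z,\Phi_i^{-1}(z,u^i))$. We substitute it into the other equations and delete the $j$th block. If there is a smaller closed subsystem containing $u^1$, we delete the blocks outside it. Both operations preserve the class, consistency and the reduced equation.

We first show that consistency implies an exact identity. In class (A) put $\partial_*=\partial_t$. In class (B) choose linear coordinates $y_0,\dots,y_d$ in which the coefficient of $\partial_{y_0}^k$ in $P_1$ is invertible, and put $\partial_*=\partial_{y_0}^k$. As in Riquier's theory, we call $\partial_*w$ and its derivatives \emph{principal}. The other derivatives of $w$, including $w$ itself, are \emph{parametric}.

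\begin{Le}\label{free}
Let $S$ be finite and $S'=\bigcup_i\phi_i(S)$. For every $w$ there is a smooth $\tilde w$ which has the same parametric derivatives as $w$ on $S'$ and for which $R[\tilde w]$ is flat on $S$.
\end{Le}

\begin{proof}
In class (A) rank the derivatives by their order in $t$. In class (B) rank them first by total order and then by order in $y_0$. Solve $R[w]=0$ for $\partial_*w$ and differentiate. This gives exactly one equation for each principal derivative at a point $p\in S$, expressing it through derivatives of lower rank at the points $\phi_ip$.

Keep the values which $w$ gives to the parametric derivatives on $S$ and to all derivatives on $S'\setminus S$. Define the principal derivatives on $S$ by induction on the rank. By Borel's lemma some smooth function has these Taylor series on the finite set $S'$.
\end{proof}

\begin{Le}\label{ident}
If (\ref{con}) is consistent, there are invertible analytic matrices $M_j$ such that, for every smooth $w$,
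\begin{equation}\label{id}
E^j[u_w](z)=M_j\big(z,w(\phi_jz)\big)\,R[w](\phi_jz).
\end{equation}
In class (B) they satisfy
\begin{equation}\label{symbol}
P_j\big(\phi_j'(z)^{T}\xi\big)\,\partial_w\Phi_j=M_jP_1(\xi).
\end{equation}
\end{Le}

\begin{proof}
Put $p=\phi_jz$. The only principal derivative in $E^j[u_w](z)$ or in $R[w](p)$ is $\partial_*w(p)$, and it enters both linearly. Its coefficient in the first expression depends only on $z$ and $w(p)$. Its coefficient in the second is constant and invertible. Hence there is a matrix $M_j(z,w(p))$ such that
\[
E^j[u_w](z)-M_jR[w](p)
\]
depends only on parametric derivatives at the points $\phi_iz$ and $\phi_ip$.

Add $z$ and $p$ to the set $S$ given by consistency, and replace $w$ by the function $\tilde w$ of Lemma \ref{free}. The difference does not change, and now both terms vanish. This proves (\ref{id}).

In class (A) we have $M_j=T_j'(t)\,\partial_w\Phi_j$, where $T_j$ is the time component of $\phi_j$, so $M_j$ is invertible. In class (B) the terms of order $k$ in (\ref{id}) give (\ref{symbol}). Its left side is invertible for some $\xi$, and therefore so is $M_j$.
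\end{proof}

\section{Discrete Symmetries}

By a \emph{point symmetry} we mean an analytic, analytically invertible transformation $u'(\phi z)=\Psi(z,u(z))$ such that, for every smooth $u$,
\begin{equation}\label{sym}
E[u'](\phi z)=M(z,u(z))\,E[u](z)
\end{equation}
with an invertible matrix $M$. It maps solutions to solutions.

Suppose that the places form a group $G$. We then label each block by its place, with $1$ denoting the identity. For $h\in G$ we define a transformation $\hat h$ by
\begin{equation}\label{act}
(\hat hu)^g(hz)=\Phi_g\Big(hz,\ \Phi_{gh}^{-1}\big(z,u^{gh}(z)\big)\Big),\qquad g\in G .
\end{equation}
Any field can be written uniquely as $u^g(z)=\Phi_g(z,w_g(gz))$, and $\hat h$ replaces the family $(w_g)$ by $(w_{gh})$. Thus $h\mapsto\hat h$ is an action of $G$. Its fixed points are the fields with all $w_g$ equal, which are exactly the fields (\ref{con}).

\begin{thm}\label{main}
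A minimal constraint of class (A) or (B) is consistent if and only if its places form a group $G$ and the transformations (\ref{act}) are point symmetries of the system. The constraint is then the condition $\hat hu=u$ for all $h\in G$.
\end{thm}

\begin{proof}
Assume that the constraint is consistent.

\emph{The places form a group.} Let $I_j$ be the set of those $i$ for which $E^j$ depends on $u^i$ or its derivatives. It contains $j$. Fix $j$ and choose $z$ such that
\begin{enumerate}
\item[1)] different maps among the $\phi_i$ and $\phi_i\phi_j$ take different values at $z$;
\item[2)] $E^j$ at the point $z$ depends on every block in $I_j$, and $E^1$ at the point $\phi_jz$ depends on every block in $I_1$.
\end{enumerate}
By analyticity these conditions exclude only a nowhere dense set.

The jets of $w$ at different points are independent variables, and (\ref{con}) is a bijection between the jets of $w$ at $\phi_iz$ and those of $u^i$ at $z$. So the left side of (\ref{id}) depends on the jet of $w$ exactly at the points $\phi_iz$ with $i\in I_j$. Since $M_j$ is invertible and involves $w$ only through $w(\phi_jz)$, the right side depends on it exactly at the points $\phi_i\phi_jz$ with $i\in I_1$. Therefore
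\begin{equation}\label{close}
\{\phi_i:\ i\in I_j\}=\{\phi_i\phi_j:\ i\in I_1\}.
\end{equation}

Let $G$ be the set of all products of the maps $\phi_i$, $i\in I_1$. By (\ref{close}) and induction, every such product is a place. Thus $G$ is a finite set of bijections closed under composition, hence a group. By (\ref{close}) again, the blocks whose places lie in $G$ satisfy a closed subsystem. By minimality these are all the blocks.

\emph{The group acts by symmetries.} Let $u$ be any field, with associated family $(w_g)$. Take $z$ such that the points $gz$ are distinct, and choose one smooth $w$ that equals $w_g$ near $gz$ for every $g$. Then $u=u_w$ near $z$, and so $\hat hu=\hat hu_w=u_w$ near $hz$. With $y=w(ghz)=\Phi_{gh}^{-1}(z,u^{gh}(z))$, identity (\ref{id}) gives
\[
E^g[\hat hu](hz)=M_g(hz,y)R[w](ghz),\qquad E^{gh}[u](z)=M_{gh}(z,y)R[w](ghz).
\]
Hence
\[
E^g[\hat hu](hz)=M_g(hz,y)\,M_{gh}(z,y)^{-1}E^{gh}[u](z).
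\]
Such points $z$ are dense, so this holds everywhere. It has the form (\ref{sym}).

\emph{The opposite implication.} Suppose that each $\hat h$ satisfies (\ref{sym}). The leading term of $E^1[\hat hu]$, namely the $t$-derivative in (A) or the term of order $k$ in (B), involves only the block $u^h$. Hence the first block row of $M$ has a single nonzero block $M_{1h}$, which must be invertible. For $u=u_w$ we get $R[w](hz)=M_{1h}E^h[u_w](z)$. So the constraint is consistent, with $S$ the orbit of $z$.
\end{proof}

For two blocks the theorem says the following. If the equation for $q$ contains $r$, and $r(z)=\Phi(z,q(\phi z))$ is consistent with $\phi\ne1$, then $\phi^2=1$ and
\[
q'(\phi z)=\Phi^{-1}(z,r(z)),\qquad r'(\phi z)=\Phi(\phi z,q(z))
\]
is a symmetry. Minimality cannot be omitted. For two uncoupled copies of an autonomous equation, $u^2(t,x)=u^1(t,x+1)$ is consistent although the shift has infinite order.

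From now on $d=1$, and we write $\phi=(T,X)$.

\begin{thm}\label{places}
Let $G$ be the group of a consistent minimal constraint.
\begin{enumerate}
\item[1)] Suppose that the constraint is of class (A), or that the system has the form
\[
u^j_t=\Lambda_j\partial_x^ku^j+F^j(z,u,\dots,\partial_x^{k-1}u),\qquad k\ge2,
\]
with constant invertible $\Lambda_j$. Then there are two or four places. In suitable global coordinates $\tilde t(t)$, $\tilde x(t,x)$, they all have the form $(\pm\tilde t,\pm\tilde x)$.
\item[2)] For every system of class (B), $G$ is cyclic or dihedral.
\end{enumerate}
\end{thm}

\begin{proof}
1) For the displayed system, (\ref{symbol}) reads
\[
(T_x\xi_0+X_x\xi_1)^k\Lambda_j\,\partial_w\Phi_j=\xi_1^kM_j\Lambda_1 .
\]
Setting $\xi_1=0$ gives $T_x=0$. So in both cases each $g\in G$ has the form $(T_g(t),X_g(t,x))$, where $T_g$ and $X_g(t,\cdot)$ are diffeomorphisms of $\R$. The signs $\epsilon_g$ of $T_g'$ and $\alpha_g$ of $\partial_xX_g$ are characters of $G$. We average, as in Bochner's linearization argument:
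\begin{equation}\label{avg}
\tilde t=\frac1{|G|}\sum_g\epsilon_gT_g(t),\qquad \tilde x=\frac1{|G|}\sum_g\alpha_gX_g(t,x).
\end{equation}
The summands are increasing diffeomorphisms of $\R$ in $t$ and in $x$ respectively, so $(\tilde t,\tilde x)$ are global coordinates. Reindexing the sums gives $\tilde t\circ h=\epsilon_h\tilde t$ and $\tilde x\circ h=\alpha_h\tilde x$ for $h\in G$.

2) Average a Riemannian metric over $G$. By uniformization, the plane with this metric is conformal to $\C$ or to the disc. There $G$ acts by affine maps or by hyperbolic isometries. Being finite, it has a fixed point, and so it is isomorphic to a finite subgroup of $O(2)$.
\end{proof}

In particular, however many components an NLS or mKdV system has, no constraint (\ref{con}) reduces it to an equation with three places or with more than four. We now apply these results to two families of integrable systems.

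\vspace{0.3cm}
\noindent\textbf{(a) NLS and Fordy-Kulish Systems.} Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a complex simple Lie algebra, graded by the eigenvalues of $\ad J$ for some $J\neq0$. Such gradings correspond to the irreducible Hermitian symmetric spaces. For $q\in\g_1$, $r\in\g_{-1}$ and a complex constant $a\ne0$, the FK system \cite{FK} is
\begin{equation}\label{fk}
aq_t=q_{xx}-[[q,r],q],\qquad -ar_t=r_{xx}-[[r,q],r].
\end{equation}
For $\g=\mathfrak{sl}(n_1+n_2)$ it is the matrix NLS system with nonlinear terms $2qrq$ and $2rqr$. On $\m=\g_1\oplus\g_{-1}$ put
\[
Q=q+r,\qquad \Lambda=a^{-1}\ad J,\qquad N(Q)=[[q,r],q]+[[r,q],r].
\]
Then (\ref{fk}) reads $Q_t=\Lambda(Q_{xx}-N(Q))$. It is the equation $U_t-V_x+[U,V]=0$ for
\begin{equation}\label{lax}
U=\lambda J+Q,\qquad V=a^{-1}\big(\lambda^2J+\lambda Q+[J,Q_x]-[q,r]\big).
\end{equation}
As blocks we may take $q$ and $r$, or any decomposition of $\m$ into $\Lambda$-invariant real subspaces of equal dimension.

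We use three standard consequences of simplicity: $\g_0=[\m,\m]$, the action of $\g_0$ on $\m$ is faithful, and every automorphism of $\g$ as a real Lie algebra is linear or antilinear. Let $\mathcal A$ be the group of real automorphisms $\theta$ such that
\[
\theta(a^{-1}J)=\epsilon\,a^{-1}J,\qquad \epsilon=\epsilon(\theta)=\pm1 .
\]
Write $\lambda^\#=\lambda$ if $\theta$ is linear and $\lambda^\#=\bar\lambda$ if it is antilinear. Since $\ad\theta J$ has the eigenvalues $0,\pm1$,
\begin{equation}\label{eta}
\theta J=\eta J,\qquad \eta=\epsilon\,a^\#/a=\pm1 .
\end{equation}
Thus $\theta$ preserves or exchanges $\g_1$ and $\g_{-1}$, and it commutes with $N$. We find all point symmetries by the direct method (compare \cite{KS}).

\begin{pro}\label{group}
The point symmetries of (\ref{fk}) are exactly the transformations
\begin{equation}\label{full}
\begin{gathered}
t'=\epsilon\alpha^2t+t_0,\qquad x'=\alpha(x-2\epsilon st)+x_0,\\
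Q'=\alpha^{-1}\exp\big((sx-\epsilon s^2t)\Lambda^{-1}\big)\,\theta Q,
\end{gathered}
\end{equation}
where $\theta\in\mathcal A$, $\epsilon=\epsilon(\theta)$, and $\alpha\ne0$, $s$, $t_0$, $x_0$ are real constants.
\end{pro}

\begin{proof}
Let $Q'(T,X)=\Psi(z,Q)$ be a point symmetry. The second order terms of (\ref{sym}) give $T_x=0$, as in Theorem \ref{places}. The terms in $Q_t$ give $M=\Psi_Q/T_t$. With $D_x$ the total derivative, what remains is
\[
\frac1{T_t}\Big(\Psi_t+\Psi_Q\Lambda\big(Q_{xx}-N(Q)\big)-\frac{X_t}{X_x}D_x\Psi\Big)
=\Lambda\Big((X_x^{-1}D_x)^2\Psi-N(\Psi)\Big).
\]
The coefficient of $Q_{xx}$ gives $X_x^2\Psi_Q\Lambda=T_t\Lambda\Psi_Q$. Taking determinants, $T_t=\epsilon X_x^2$ with $\epsilon=\pm1$. Hence $X=\alpha(t)x+\beta(t)$. The terms quadratic in $Q_x$ give $\Psi_{QQ}=0$. So $\Psi=A(z)Q+b(z)$, where $A$ is real linear and $A\Lambda=\epsilon\Lambda A$. With $s=-\epsilon X_t/(2\alpha)$ the condition becomes
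\begin{multline}\label{det}
\epsilon(A_tQ+b_t)+2s(A_xQ+AQ_x+b_x)-\Lambda AN(Q)\\
=\Lambda(A_{xx}Q+2A_xQ_x+b_{xx})-\alpha^2\Lambda N(AQ+b).
\end{multline}
Let $\nu$ be the symmetric trilinear map with $\nu(Q,Q,Q)=N(Q)$, and let superscripts $\pm$ denote components in $\g_{\pm1}$.

The terms of (\ref{det}) quadratic in $Q$ give $\nu(Y,Y,b)=0$ for all $Y\in\m$. Taking $Y\in\g_1$ and polarizing, we find that $[y,b^-]$ annihilates $\g_1$ for every $y\in\g_1$. It then annihilates the dual module $\g_{-1}$, so it is zero. For the Killing form $\kappa$ this gives $\kappa(y,b^-)=\kappa(J,[y,b^-])=0$, whence $b^-=0$. In the same way $b^+=0$. This argument also shows that $N\ne0$.

Put $B=\alpha A$. The cubic terms, the terms in $Q_x$ and the terms linear in $Q$ now give
\begin{equation}\label{B}
N(BQ)=BN(Q),\qquad B_x=s\Lambda^{-1}B,\qquad B_t=\Big(\frac{\alpha'}{2\alpha}-\epsilon s^2\Lambda^{-1}\Big)B .
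\end{equation}
By the first equation, $B_tB^{-1}$ is a derivation of $\nu$. The operator $\Lambda^{-1}=a\ad J$ is a derivation and the identity is not. Hence $\alpha'=0$, and so $s_x=0$. Then $B_{xt}=B_{tx}$ gives $s_t=0$. Integrating, we obtain (\ref{full}) with a constant real linear map $\theta=B(0)$ which preserves $\nu$ and satisfies $\theta\Lambda=\epsilon\Lambda\theta$.

It remains to extend $\theta$ to $\g$. We use the following identity, an analogue of the recovery of a K\"ahler curvature tensor from the holomorphic sectional curvature:
\begin{equation}\label{triple}
[[Y_1,Y_2],Y_3]=\tfrac32\Lambda^{-2}\big(\nu(\Lambda Y_1,Y_2,\Lambda Y_3)-\nu(Y_1,\Lambda Y_2,\Lambda Y_3)\big).
\end{equation}
To check it, put $\pi_i=[[Y_j^+,Y_i^-],Y_l^+]$ for $\{i,j,l\}=\{1,2,3\}$. Then $3\nu(Y_1,Y_2,Y_3)^+=\pi_1+\pi_2+\pi_3$. The $\g_1$ component of the left side of (\ref{triple}) is $\pi_2-\pi_1$. Since $\Lambda^{-2}=a^2$, that of the right side is $\frac12\big((\pi_2-\pi_1-\pi_3)-(\pi_1-\pi_2-\pi_3)\big)$, which is the same. The $\g_{-1}$ components agree in the same way.

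By (\ref{triple}), $\theta$ preserves the triple bracket on $\m$. As $\g_0=[\m,\m]$ acts faithfully on $\m$, the formula $\theta[Y_1,Y_2]=[\theta Y_1,\theta Y_2]$ extends $\theta$ to a real automorphism of $\g$. The relation $\theta\Lambda=\epsilon\Lambda\theta$ then says that $\theta\in\mathcal A$. Conversely, each map (\ref{full}) satisfies (\ref{B}), and hence (\ref{det}).
\end{proof}

We call two reductions \emph{equivalent} if their groups (\ref{act}) are conjugate by a point symmetry.

\begin{thm}\label{normal}
A Galilean boost and a translation bring every consistent minimal constraint on (\ref{fk}) to the form
\begin{equation}\label{nf}
Q(gz)=\alpha_g\theta_gQ(z),\qquad gz=(\epsilon_gt,\alpha_gx),\qquad g\in G .
\end{equation}
Here $\epsilon_g,\alpha_g=\pm1$, and $g\mapsto\theta_g$ is a homomorphism $G\to\mathcal A$ with $\epsilon(\theta_g)=\epsilon_g$. Two such reductions are equivalent if and only if they have the same places and their homomorphisms are conjugate in $\mathcal A$. Under (\ref{nf}) the Lax pair satisfies
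\begin{equation}\label{laxred}
\theta_gU(z,\lambda)=\alpha_gU(gz,\lambda'),\qquad \theta_gV(z,\lambda)=\epsilon_gV(gz,\lambda'),\qquad \lambda'=\alpha_g\eta_g\lambda^\# .
\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{main} the constraint is the fixed point condition of a finite group of maps (\ref{full}). Finiteness gives $\alpha=\pm1$. So the map (\ref{avg}) has the form $(t+t_1,x+vt+x_1)$, and it lifts to a symmetry (\ref{full}) with $\theta=1$. After conjugation by this symmetry every place is $(\epsilon_gt,\alpha_gx)$. Then $s=t_0=x_0=0$ for every element of the group, which is (\ref{nf}).

The signs of $\epsilon$ and $\alpha$ are invariant under conjugation. If a map (\ref{full}) intertwines two actions of the form (\ref{nf}), restriction to the fibre over $z=0$ gives $\theta\theta_g=\theta'_g\theta$. Conversely, any such $\theta\in\mathcal A$ gives an intertwining symmetry.

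Finally, (\ref{nf}) implies $\theta_gQ_x(z)=Q_x(gz)$ and $\theta_g[q,r](z)=\eta_g[q,r](gz)$. Substituting these relations and (\ref{eta}) into (\ref{lax}) gives (\ref{laxred}).
\end{proof}

Thus every such reduction comes from a reduction group in the sense of \cite{Mik,Val}, although the Lax pair plays no part in the definition of consistency. We now count the reductions that eliminate $r$. Put $\delta_n=1$ for even $n$ and $\delta_n=0$ for odd $n$.

\begin{thm}\label{count}
Up to equivalence, the consistent constraints $r(z)=\Phi(z,q(\phi z))$, $\phi\ne1$, on (\ref{fk}) are
\begin{equation}\label{am}
r(t,x)=\alpha\,\theta q(\epsilon t,\alpha x),\qquad \theta^2=1,\quad \theta J=-J,
\end{equation}
where $\theta$ is a real automorphism of $\g$ and one of the following holds:
\begin{enumerate}
\item[1)] $\theta$ is linear, $a$ is arbitrary, $\epsilon=-1$, $\alpha=\pm1$;
\item[2)] $\theta$ is antilinear, $\bar a=-a$, $\epsilon=1$, $\alpha=-1$;
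\item[3)] $\theta$ is antilinear, $\bar a=a$, $\epsilon=-1$, $\alpha=\pm1$.
\end{enumerate}
The number of equivalence classes is $2c_1+c_2$ for imaginary $a$, $2c_1+2c_2$ for real $a$, and $2c_1$ otherwise, where $c_1$ and $c_2$ are as follows.
\begin{center}
\upshape\small
\begin{tabular}{llll}
$\g$ & $q$ & $c_1$ & $c_2$\\ \hline
$\mathfrak{sl}(2)$ & scalar & $1$ & $2$\\
$\mathfrak{sl}(n_1+n_2)$, $n_1<n_2$ & $n_1\times n_2$ & $1+\delta_{n_1}\delta_{n_2}$ & $\lceil (n_1+1)(n_2+1)/2\rceil$\\
$\mathfrak{sl}(2n)$, $n\ge2$ & $n\times n$ & $2+\delta_n$ & $\lfloor (n+2)^2/4\rfloor+2$\\
$\mathfrak{sp}(2n)$, $n\ge2$ & symmetric & $1+\delta_n$ & $2\lfloor n/2\rfloor+2$\\
$\mathfrak{so}(2n)$, $n\ge5$ & skew & $1+\delta_n$ & $2\lfloor n/2\rfloor+2$\\
$\mathfrak{so}(n+2)$, $n\ge3$ & $\C^n$ & $\lfloor n/2\rfloor+1$ & $n+1+\delta_n$\\
$\mathfrak e_6$ & $\C^{16}$ & $2$ & $6$\\
$\mathfrak e_7$ & $\C^{27}$ & $2$ & $6$
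\end{tabular}
\end{center}
\end{thm}

\begin{proof}
The constraint is minimal, and its symmetry exchanges $q$ and $r$. Theorem \ref{normal} therefore gives (\ref{am}). The three cases follow from (\ref{eta}) with $\eta=-1$ and $(\epsilon,\alpha)\ne(1,1)$. Each case is consistent by Proposition \ref{group} and Theorem \ref{main}. It remains to count the conjugacy classes of $\theta$.

Let $\mathcal A^*$ be the group of all real automorphisms sending $J$ to $\pm J$. By (\ref{eta}), $\mathcal A=\mathcal A^*$ if $\bar a=\pm a$. Otherwise $\mathcal A$ is the subgroup of linear elements.

An antilinear involution with $\theta J=-J$ is the conjugation of a real form $\g^\theta$ containing $iJ$. The centre of $\g_0$ is $\C J$, so the classes of these involutions are the isomorphism classes of the pseudo-Hermitian symmetric pairs $(\g^\theta,\g_0^\theta)$. Let $c_2$ be their number.

For the linear involutions, let $\tau$ be the conjugation of a compact form containing $iJ$. The real algebraic group $\mathcal A^*$ contains $\tau$. Hence it is stable under the transposition $\theta\mapsto\tau\theta^{-1}\tau$ of the inner product $-\operatorname{Re}\kappa(\cdot,\tau\,\cdot)$. Such a group has a polar decomposition, and each of its finite subgroups is conjugate into its orthogonal part $K$ \cite{Mos}. Here $K$ is the centralizer of $\tau$. By uniqueness of the polar decomposition, elements of $K$ which are conjugate in $\mathcal A^*$ are conjugate in $K$.

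Since $\tau$ is central in $K$, multiplication by $\tau$ matches the classes of linear involutions reversing $J$ with the classes of antilinear involutions fixing $J$. The latter are the classes of real forms containing $J$. Let $c_1$ be their number. An element of $K$ commutes with the antilinear map $\tau$, so its class does not split when only linear conjugations are allowed. Thus $c_1$ does not depend on $a$.

Both sets of real forms are known. Those containing $J$ were classified by Kobayashi and Nagano \cite{KN}. In the order of the table, with the first three rows taken together, they are
\begin{itemize}
\item $\mathfrak{sl}(n_1+n_2,\R)$; $\mathfrak{su}^*(n_1+n_2)$ if $n_1,n_2$ are even; $\mathfrak{su}(n,n)$ if $n_1=n_2=n\ge2$;
\item $\mathfrak{sp}(2n,\R)$; $\mathfrak{sp}(n/2,n/2)$ if $n$ is even;
\item $\mathfrak{so}(n,n)$; $\mathfrak{so}^*(2n)$ if $n$ is even;
\item $\mathfrak{so}(j+1,n-j+1)$ for $0\le j\le n/2$;
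\item $\mathfrak e_{6(6)}$, $\mathfrak e_{6(-26)}$;
\item $\mathfrak e_{7(7)}$, $\mathfrak e_{7(-25)}$.
\end{itemize}
The pairs $\g^\theta\supset\g_0^\theta$ were classified by Berger \cite{Ber}; see also \cite{Sha}. In the same order they are
\begin{itemize}
\item $\mathfrak{su}(j+l,n_1+n_2-j-l)\supset\mathfrak s(\mathfrak u(j,n_1-j)+\mathfrak u(l,n_2-l))$, where $(j,l)$ is identified with $(n_1-j,n_2-l)$, and also with $(l,j)$ if $n_1=n_2$; in addition $\mathfrak{sl}(2n,\R)$ and $\mathfrak{su}^*(2n)$, each containing $\mathfrak{sl}(n,\C)+\mathfrak u(1)$, if $n_1=n_2=n\ge2$;
\item $\mathfrak{sp}(2n,\R)$ and $\mathfrak{sp}(j,n-j)$, each containing $\mathfrak u(j,n-j)$, for $0\le j\le n/2$;
\item $\mathfrak{so}^*(2n)$ and $\mathfrak{so}(2j,2n-2j)$, each containing $\mathfrak u(j,n-j)$, for $0\le j\le n/2$;
\item $\mathfrak{so}(j+2,n-j)\supset\mathfrak{so}(j,n-j)+\mathfrak u(1)$ for $0\le j\le n$; $\mathfrak{so}^*(n+2)\supset\mathfrak{so}^*(n)+\mathfrak u(1)$ if $n$ is even;
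\item with the summand $\mathfrak u(1)$ omitted: $\mathfrak e_{6(-78)}\supset\mathfrak{so}(10)$; $\mathfrak e_{6(-14)}\supset\mathfrak{so}(10)$, $\mathfrak{so}(8,2)$, $\mathfrak{so}^*(10)$; $\mathfrak e_{6(2)}\supset\mathfrak{so}(6,4)$, $\mathfrak{so}^*(10)$;
\item likewise: $\mathfrak e_{7(-133)}\supset\mathfrak e_{6(-78)}$; $\mathfrak e_{7(-25)}\supset\mathfrak e_{6(-78)}$, $\mathfrak e_{6(-14)}$; $\mathfrak e_{7(-5)}\supset\mathfrak e_{6(-14)}$, $\mathfrak e_{6(2)}$; $\mathfrak e_{7(7)}\supset\mathfrak e_{6(2)}$.
\end{itemize}
Counting the entries gives the table.
\end{proof}

For imaginary $a$, the scalar NLS system has exactly four classes:
\[
r=\bar q(t,-x),\qquad r=-\bar q(t,-x),\qquad r=q(-t,x),\qquad r=q(-t,-x).
\]
So the list of \cite{AM1,AM2} remains complete among all nonlinear constraints with arbitrary analytic places. The $n$-component vector NLS system has $n+3$ classes. Each exceptional system has ten, of which the constraints $r^\alpha=\pm\bar q^\alpha(t,-x)$ of \cite{Gur,GPZ} give two. Many individual matrix reductions were known before (see \cite{AM2,GMS}); the theorem adds that the list is complete and decides which reductions are equivalent.

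\vspace{0.3cm}
\noindent\textbf{(b) $N$-wave Systems.} The nonlocal $N$-wave equations of \cite{AM2,GGI} are obtained by reversing signs of coordinates. By using rotations we show that the bound of four places fails for first order systems, and that part 2) of Theorem \ref{places} is sharp.

Let $G\subset O(2)$ be a finite group of order $m\ge3$ acting on $z=(t,x)$. Choose a generic unit vector $v$ and put $v_g=gv=(b_g,a_g)$, so that the $a_g$ are distinct. Let $A=\operatorname{diag}(a_g)$ and $B=\operatorname{diag}(b_g)$, and let $u=(u_{g,h})$ be a matrix with zero diagonal. The $N$-wave system \cite{ZM} is the compatibility condition of
\begin{equation}\label{nlax}
\psi_x=(\lambda A+[A,u])\psi,\qquad \psi_t=(\lambda B+[B,u])\psi .
\end{equation}
With $(b,a)\wedge(b',a')=ab'-ba'$ and $\nabla=(\partial_t,\partial_x)$, it reads
\begin{equation}\label{nw}
(v_g-v_h)\wedge\nabla u_{g,h}+\sum_{l\ne g,h}\big((v_g-v_l)\wedge(v_l-v_h)\big)\,u_{g,l}u_{l,h}=0,\qquad g\neq h .
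\end{equation}
This is an evolution system of class (B) with $k=1$. We take the rows of $u$ as blocks.

\begin{thm}\label{nwave}
The constraint $u_{g,h}(z)=w_{g^{-1}h}(g^{-1}z)$ is consistent and minimal, and its group of places is $G$. The reduced equations are
\begin{equation}\label{mplace}
(v-hv)\wedge\nabla w_h(z)+\sum_{l\ne1,h}\big((v-lv)\wedge(lv-hv)\big)\,w_l(z)\,w_{l^{-1}h}(l^{-1}z)=0
\end{equation}
for $h\ne1$. They involve all $m$ places and have the Lax pair (\ref{nlax}).
\end{thm}

\begin{proof}
Since $g$ is orthogonal, the constraint gives $\nabla u_{g,gh}(z)=g\,(\nabla w_h)(g^{-1}z)$. Also $gy\wedge gy'=(\det g)\,y\wedge y'$ for all vectors $y,y'$. Hence the left side of (\ref{nw}) with indices $(g,gh)$ at $z$ is $\det g$ times the left side of (\ref{mplace}) at $g^{-1}z$. This proves consistency, and it shows that (\ref{mplace}) is equivalent to the compatibility of (\ref{nlax}).

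Three distinct points of a circle are not collinear, so no coefficient in the sum vanishes. As $m\ge3$, every $l\ne1$ occurs for some $h$. Therefore all places occur and the constraint is minimal.
\end{proof}

For the rotation group of order three one can go down to a single equation. Take
\[
v_0=\big(\tfrac12,\tfrac{\sqrt3}2\big),\qquad v_1=\big(\tfrac12,-\tfrac{\sqrt3}2\big),\qquad v_2=(-1,0),
\]
and let $\rho$ be the rotation with $\rho v_j=v_{j+1}$, indices being taken modulo 3. The $(0,1)$ equation of (\ref{nw}) is $\partial_tu_{0,1}=\frac32u_{0,2}u_{2,1}$. For Hermitian $u$, the $(h,g)$ equation is the conjugate of the $(g,h)$ equation up to sign. So we may put $u_{j,j+1}(z)=\bar u_{j+1,j}(z)=\frac23w(\rho^{-j}z)$. With $\zeta=t+ix$ and $\omega=e^{2\pi i/3}$, the whole system becomes
\begin{equation}\label{three}
\partial_tw(\zeta)=\overline{w(\omega\zeta)}\ \overline{w(\omega^2\zeta)} .
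\end{equation}
For real $\mu$ this three-place equation has the smooth bounded solution
\[
w=\frac{3\mu}{2\cosh(\sqrt3\,\mu x)+e^{-3\mu t}} .
\]
Indeed, put $f_j=e^{\mu v_j\cdot z}$ and $\Delta=f_0^2+f_1^2+f_2^2$. Then $w=3\mu f_0f_1/\Delta$, the rotations permute the $f_j$ cyclically, and both sides of (\ref{three}) equal $9\mu^2e^{-\mu t}/\Delta^2$.

\section{Conclusion}

Discrete symmetries were known to produce nonlocal reductions. We proved that, for the constraints (\ref{con}) in classes (A) and (B), they are the only source. For $(1+1)$-dimensional systems of NLS and mKdV type this leaves two or four places, while the $N$-wave systems realize all the larger cyclic and dihedral groups and the group of order three. For the FK systems the reductions eliminating $r$ are indexed by two families of real forms of $\g$.

Our results concern point constraints on the whole of space-time. They do not cover constraints containing derivatives of the fields, places that depend on the fields, or periodic domains. Nor do they cover systems with an auxiliary field that is not eliminated, such as the sine-Gordon and Davey-Stewartson systems in the form used in \cite{GPZ}.

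\end{document}
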